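# Symmetry before bounds: a short proof of the classification of isolated singularities for subcritical biharmonic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the classification and asymptotics theorems of Andrade and do Ó for $\Delta^2U=|U|^{s-1}U$, in the whole subcritical range and for any number of components. Subcriticality lets us prove asymptotic symmetry before any pointwise bound is known. The upper bound, the asymptotics and the Liouville theorem then follow from one-variable arguments, without blow-up analysis. Four assertions in the original statements are false. We prove corrected versions and give counterexamples.

## 1. Introduction

### 1.1 The theorems

Let $n\ge5$, $1<s<\frac{n+4}{n-4}$, $0<R\le\infty$ and $B_R^*=B_R\setminus\{0\}\subset\mathbb R^n$. A *solution* is a map $U=(u_1,\dots,u_p)\in C^4(B_R^*;[0,\infty)^p)$ with
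$$\Delta^2U=F(U):=|U|^{s-1}U .$$
It is *superharmonic* if $-\Delta u_i\ge0$ for all $i$. It is *singular* if it does not extend continuously to $0$. A bar denotes the mean over the sphere $|x|=r$. Put
$$\nu=n-4,\qquad \gamma=\frac4{s-1},\qquad K=\gamma(\gamma+2)(\nu-\gamma)(\nu+2-\gamma).$$
Here $K$ is the constant $K_0(n,s)$ of [AO], in factored form. Subcriticality means $\gamma>\nu/2$, and $s>n/\nu$ means $\gamma<\nu$. When $K>0$ we write $L=K^{1/(s-1)}$.

**Theorem 1 (classification).** *Let $U$ be a solution with $R=\infty$.*

*(i) If $U$ is not singular, then $U\equiv0$.*

*(ii) Let $s\le\frac n{n-4}$. If $s\ge\frac{n+2}{n-2}$, or if $U$ is superharmonic, then $U\equiv0$.*

*(iii) Let $s>\frac n{n-4}$ and $U\not\equiv0$. Then, for some unit vector $\Lambda\in[0,\infty)^p$,*
$$U=L|x|^{-\gamma}\Lambda\qquad\text{or}\qquad U=\lambda^\gamma\Phi(\lambda x)\Lambda\quad\text{with }\lambda>0.$$
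*Here $\Phi$ is the unique scalar solution with $|x|^{\nu}\Phi\to1$ at infinity. It is radial, and $|x|^\gamma\Phi\to L$ at $0$.*

**Theorem 2 (asymptotics).** *Let $U$ be a singular superharmonic solution with $R<\infty$. As $r=|x|\to0$,*
$$|U(x)-\overline U(r)|=O\big(r\,|\overline U(r)|\big),\qquad\text{hence}\qquad |U(x)|=(1+O(r))\,\overline{|U|}(r).$$

*(a) If $s<\frac n{n-4}$, then $U(x)=a\,r^{2-n}+(b+o(1))\,r^{4-n}$, where $a,b\in[0,\infty)^p$ are not both zero. Moreover $a=0$ if $s\ge\frac n{n-2}$.*

*(b) If $s=\frac n{n-4}$, then*
$$|U(x)|=(1+o(1))\left[\frac{(n-2)(n-4)^2}{2}\right]^{\frac{n-4}4}r^{4-n}\Big(\log\frac1r\Big)^{\frac{4-n}4}.$$

*(c) If $s>\frac n{n-4}$, then $|U(x)|=(1+o(1))\,L\,r^{-\gamma}$.*

These are Theorems 1 and 2 of Andrade and do Ó [AO], with four corrections. The following assertions of the arXiv version of [AO] cannot be proved as printed, because they are false (Section 7).

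| Assertion in [AO] | Correction |
|---|---|
| 1(ii)(a): no singular solution for $s\le\frac n{n-4}$ | For $s<\frac{n+2}{n-2}$, $Lr^{-\gamma}$ is a solution. In exactly this range we assume superharmonicity. |
| 1(ii)(b): every singular solution is homogeneous | The rescalings of $\Phi$ must be added. |
| 2(a): growth of order $r^{4-n}$ | For $s<\frac n{n-2}$, the order $r^{2-n}$ also occurs. |
| 2(b): constant $\frac{(n-4)(n-2)(n+4)}2$ | The constant is $\frac{(n-2)(n-4)^2}2$. |

Every other assertion of those two theorems is proved here with no added hypothesis.

### 1.2 Previous results

The following is known for $p=1$.

- Lin [Lin] proved the Liouville theorem and radial symmetry in the punctured space.
- Soranzo [So] treated $s<n/\nu$ and obtained radial upper bounds for $s\ge n/\nu$.
- Yang [Ya] proved Theorem 2(c), even without superharmonicity. Huang, Li and Yang [HLY] extended this to Hardy weights.
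- Asymptotic symmetry was proved by Jin and Xiong [JX] at the critical exponent, and by Yimei Li [LiY] for subcritical $s>n/\nu$.
- Fast-decay solutions such as $\Phi$ were found by Guo, Wei and Zhou [GWZ]; see also [NY, Corollary 7.6].
- Ma and Zang [MZ, Theorem 1.4] recently proved a general result containing the scalar case of Theorem 2(b). Their constant agrees with ours.

For $s\ge n/\nu$, the nonradial local results above start from a pointwise upper bound obtained by blow-up. In [AO] the chain is as follows:

1. a Liouville theorem, by moving spheres;
2. blow-up, derivative estimates and a Harnack inequality;
3. further moving-sphere arguments for global and local symmetry;
4. a monotonicity formula on the cylinder and classification of blow-up limits;
5. regularity lifting;
6. at $s=n/\nu$, a second, nonautonomous monotonicity formula and a barrier construction.

### 1.3 What is new

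Our contribution is the proof, which has three simplifications.

**Symmetry needs no prior bound.** Inversion in a sphere of radius $\lambda$ multiplies the nonlinearity at distance $\ell$ from the centre by $(\ell/\lambda)^\tau$, where
$$\tau=n+4-\nu s>0.$$
For small spheres this factor absorbs the error made by extending a local solution crudely to all of $\mathbb R^n$. A single reflection argument therefore covers both the ball and the whole space. It gives the explicit inequality (11), which contains radial symmetry, asymptotic symmetry and a Harnack inequality. The upper bound follows at once, and the Liouville theorem becomes a corollary.

**One Riccati equation handles all small solutions.** Lemma 8 gives removability, the logarithmic law with its constant, and fast decay at infinity.

**Below $n/\nu$, rotations suffice.** Comparing $U$ with its rotations shows directly that $U-\overline U$ is bounded.

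Several ideas are borrowed. The test functions are those of Mitidieri and Pohozaev [MP]. Reflection for integral equations is due to Chen, Li and Ou [CLO] and Y. Y. Li [Li], and continuation through sets of small measure goes back to [BN]. The treatment of the regular part follows [JX]. Extending a local solution, and passing from reflections to an $O(|x|)$ error, go back to Caffarelli, Gidas and Spruck [CGS]. Our energy is the radial part of the one in [Ya]. Enclosed masses are also central in [MZ].

No result on nonlinear equations is quoted. We use classical linear potential theory, Levinson's theorem on linear ODEs, and, only to construct examples, the Schauder–Tychonoff theorem.

## 2. Potentials

Inequalities between vectors are componentwise. Constants $C$ may depend on $U$, and $\asymp$ means comparability up to positive constants. We discard components that vanish identically, which does not change $|U|$. If $U$ is superharmonic, the remaining components are positive.

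The map $F$ preserves order on $[0,\infty)^p$, and
$$|F(X)-F(Y)|\le s\max(|X|,|Y|)^{s-1}|X-Y|. \tag{1}$$
On radial functions $r^4\Delta^2=Q(r\partial_r)$, where
$$Q(X)=X(X-2)(X+\nu)(X+\nu+2),\qquad Q(-\gamma)=Q(\gamma-\nu)=K.$$
The fundamental solution of $\Delta^2$ is $\Gamma(x)=c|x|^{-\nu}$, where $c^{-1}=2\nu(n-2)\omega$ and $\omega=|\mathbb S^{n-1}|$. The mean of $|x-y|^{-\nu}$ over $|x|=r$ is
$$\max(r,|y|)^{-\nu}\left(1-\frac\nu n\,\frac{\min(r,|y|)^2}{\max(r,|y|)^2}\right). \tag{2}$$
Indeed, for $r<|y|$ this is the formula $\bar g(r)=g(0)+r^2\Delta g(0)/(2n)$ for biharmonic $g$, and the mean is symmetric and continuous in $(r,|y|)$. Hence, for $g\ge0$, the function $\overline{\Gamma*g}$ is nonincreasing, is at most $(\Gamma*g)(0)$, and satisfies
$$r^\nu\,\overline{\Gamma*g}(r)\asymp\int\min\{1,(r/|y|)^\nu\}\,g(y)\,dy. \tag{3}$$
If $g\in L^1$, the right side tends to $0$ as $r\to0$.

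**Lemma 1 (absorption).** *Let $V,W\ge0$ on a measurable set $E$, with $VW\in L^1(E)$, and let $M\ge0$. Suppose that for $x\in E$,*
$$\int_E\Gamma(x-y)V(y)\,dy\le\tfrac12,\qquad W(x)\le M+\int_E\Gamma(x-y)V(y)W(y)\,dy.$$
*Then $W\le2M$.*

*Proof.* The function $Z=(W-2M)_+$ satisfies $Z\le\Gamma*(1_EVZ)$. Multiplying by $V$ and integrating gives $\int_EVZ\le\frac12\int_EVZ<\infty$. So $VZ=0$ almost everywhere, and then $Z=0$. ∎

**Lemma 2.** *Let $A_r=\{r<|x|<2r\}$. For every solution and $3r<R$,*
$$\int_{A_r}|U|^s\le Cr^{\nu-\gamma},\qquad\int_{A_r}|U|\le Cr^{n-\gamma}.$$

*Proof.* The sum $u=\sum u_i$ satisfies $u\asymp|U|$ and $\Delta^2u\ge|U|^s$. Let $\eta$ be a standard cutoff equal to $1$ on $A_r$ and supported in $\{r/2<|x|<3r\}$. Since $\gamma s=\gamma+4$,
$$\int|U|^s\eta^{\gamma s}\le\int u\,\Delta^2(\eta^{\gamma+4})\le Cr^{-4}\int|U|\eta^\gamma\le Cr^{\nu-n/s}\Big(\int|U|^s\eta^{\gamma s}\Big)^{1/s}.$$
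This gives the first bound. Hölder's inequality gives the second. ∎

For $2\varepsilon<r$, let $\chi=\chi_{\varepsilon,r}$ be a cutoff equal to $1$ on $\{2\varepsilon\le|y|\le r\}$ and to $0$ outside $\{\varepsilon<|y|<2r\}$, with $0\le\chi\le1$ and $|\nabla^j\chi|\le C|y|^{-j}$ for $j\le4$.

**Lemma 3.** *Let $R=\infty$. If $s>n/\nu$, or if $U$ is bounded near $0$, then $U=\Gamma*F(U)$. In particular $U$ is superharmonic.*

*Proof.* Fix $x\ne0$ and test the equation with $\chi(y)\Gamma(x-y)$. For small $\varepsilon$ and large $r$,
$$\Big|U(x)-\int\chi(y)\Gamma(x-y)F(U(y))\,dy\Big|\le C_x\,\varepsilon^{-4}\int_{A_\varepsilon}|U|+Cr^{-n}\int_{A_r}|U|.$$
By Lemma 2 the last term is $O(r^{-\gamma})$. The preceding term is $O(\varepsilon^{\nu-\gamma})$, and is $O(\varepsilon^\nu)$ if $U$ is bounded near $0$. Let $\varepsilon\to0$ and $r\to\infty$. ∎

**Lemma 4.** *Let $R<\infty$ and let $U$ be superharmonic. Then $U\in L^s_{\rm loc}(B_R)$ and $\overline U$ is nonincreasing. There are $a,b\ge0$ such that, for every $\rho<R$,*
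$$U=a|x|^{2-n}+b|x|^{-\nu}+\Gamma*(1_{B_\rho}F(U))+h_\rho\quad\text{in }B_\rho^*, \tag{4}$$
*with $h_\rho$ smooth and bounded in $B_\rho$. If $s\ge\frac n{n-2}$, then $a=0$. If $s\ge n/\nu$, then $a=b=0$ and $h_\rho(0)>0$ for small $\rho$.*

*Proof.* We use a classical linear fact (see [BL]). If $w\in C^2(B_R^*)$, $w\ge0$ and $g=-\Delta w\ge0$, then $w,g\in L^1_{\rm loc}(B_R)$ and $-\Delta w=g+\alpha\delta_0$ in $\mathcal D'(B_R)$ for some $\alpha\ge0$.

Apply this to $u_i$ and to $-\Delta u_i$. It shows that $U$ is superharmonic across $0$, so $\overline U$ is nonincreasing. It also gives $F(U)\in L^1_{\rm loc}(B_R)$ and
$$\Delta^2U=F(U)+b'\delta_0-a'\Delta\delta_0,\qquad a',b'\ge0.$$
Thus (4) holds with $h_\rho$ biharmonic, hence smooth. For $\rho<\rho_0<R$,
$$h_\rho=h_{\rho_0}+\Gamma*(1_{B_{\rho_0}\setminus B_\rho}F(U)),$$
so $h_\rho$ is bounded.

Near $0$ we have $U\ge a|x|^{2-n}+b|x|^{-\nu}-C$. Since $U\in L^s_{\rm loc}$, the claims about $a$ and $b$ follow. Finally, if $a=b=0$, then by (2),
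$$\lim_{\rho\to0}h_\rho(0)=h_{\rho_0}(0)+\int_{B_{\rho_0}}\Gamma\,F(U)\ \ge\ \lim_{r\to0}\overline U(r)>0,$$
where the limits may be infinite. ∎

By (4) and Hölder's inequality:
$$\text{if }a=b=0\text{ and }F(U)\in L^n\text{ near }0,\text{ then }U\text{ is not singular.} \tag{5}$$

## 3. Small exponents

**Proof of Theorem 1(i) and (ii) for $s\le n/\nu$.** Here $\gamma\ge\nu$.

Suppose first that $s\ge\frac{n+2}{n-2}$, that is, $\gamma\le n-2$. Then $K\le0$, so $\varphi=|x|^{\gamma-\nu}$ satisfies $\Delta^2\varphi\le0$ away from $0$. Test $\Delta^2\sum u_i\ge|U|^s$ with $\chi\varphi$:
$$\int\chi\varphi|U|^s\le C\sum_{t\in\{\varepsilon,r\}}t^{\gamma-n}\int_{A_t}|U|\le C\sum_{t\in\{\varepsilon,r\}}\Big(\int_{A_t}\varphi|U|^s\Big)^{1/s}.$$
The right side is bounded by Lemma 2, so $\varphi|U|^s\in L^1(\mathbb R^n)$. The right side therefore tends to $0$ as $\varepsilon\to0$ and $r\to\infty$. Hence $U\equiv0$.

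Now let $\gamma>n-2$. Then $U$ is superharmonic, by hypothesis in (ii) and by Lemma 3 in (i). If $U\not\equiv0$, the maximum principle gives $|U|\ge C^{-1}|x|^{2-n}$ for $|x|\ge1$. This contradicts Lemma 2. ∎

**Proof of Theorem 2 for $s<n/\nu$.** For a rotation $O$ put
$$W=|U-U\circ O|,\qquad V=s\,(|U|+|U\circ O|)^{s-1}.$$
Both $U$ and $\Gamma$ lie in $L^s_{\rm loc}$. Hence $VW\in L^1(B_\rho)$, and Hölder's inequality gives $\Gamma*(1_{B_\rho}V)\le\frac12$ in $B_\rho$ for a small $\rho$ independent of $O$.

The first two terms of (4) are radial. So (1) gives
$$W\le M+\Gamma*(1_{B_\rho}VW),\qquad M=2\sup|h_\rho|.$$
By Lemma 1, $W\le2M$. Averaging over $O$ yields $|U-\overline U|\le2M$. Taking means in (4) and using (3), we obtain
$$U(x)=a\,r^{2-n}+(b+o(1))\,r^{-\nu}.$$

If $a=b=0$, Lemma 1 also applies to $W=|U|$. Then $U$ is bounded, and (5) contradicts the hypothesis. So $(a,b)\ne0$ and $|\overline U|\ge C^{-1}r^{-\nu}\ge C^{-1}r^{-1}$ for small $r$. This gives $|U-\overline U|=O(r|\overline U|)$. ∎

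## 4. Symmetry

Two cases remain, and we treat them together.

- **Global case:** $R=\infty$, $s>n/\nu$ and $U\not\equiv0$.
- **Local case:** $R<\infty$, $s\ge n/\nu$, and $U\not\equiv0$ is superharmonic.

### 4.1 A crude extension

We arrange that $U$ is positive and continuous on $\mathbb R^n\setminus\{0\}$, that $f>0$, and that
$$U=\Gamma*f+h\quad\text{in }\mathbb R^n\setminus\{0\},\qquad f=F(U)\quad\text{in }B_\sigma^*. \tag{6}$$
In the global case Lemma 3 gives this with $h=0$ and $\sigma=\infty$.

In the local case choose $\rho$ with $h_\rho(0)>0$. Set $f=F(U)$ in $B_\rho^*$ and $f=\varepsilon|y|^{-n-4}(1,\dots,1)$ outside $B_\rho$. Then $h=U-\Gamma*f$ is smooth in $B_\rho$, and $h(0)>0$ if $\varepsilon>0$ is small. Choose $\sigma<\rho$ so small that
$$h_i>0\quad\text{and}\quad4\sigma|\nabla\log h_i|\le\nu\qquad\text{on }\overline B_\sigma\text{, for all }i. \tag{7}$$
For $|y|>\sigma$, keep $f$ and *redefine*
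$$h(y)=(\sigma/|y|)^\nu\,h(\sigma y/|y|),\qquad U=\Gamma*f+h.$$
This leaves $U$ unchanged in $B_\sigma^*$, and (6) holds. Since $f$ is integrable and is $O(|y|^{-n-4})$ away from $0$,
$$u_i\asymp h_i\asymp|y|^{-\nu},\qquad f_i\asymp|y|^{-n-4}\qquad\text{for }|y|\ge\sigma. \tag{8}$$

### 4.2 Reflection

For a ball $B=B_\lambda(\xi)$ put
$$k(z)=\frac\lambda{|z-\xi|},\qquad z^*=\xi+k(z)^2(z-\xi),$$
$$U^*(z)=k(z)^\nu U(z^*),\qquad f^\sharp(z)=k(z)^{n+4}f(z^*),$$
and define $h^*$ in the same way as $U^*$. Statements "in $B$" exclude the two points $\xi$ and $0^*$.

**Proposition 5.** *There is $\delta>0$, with $\delta=\infty$ in the global case, such that $U\le U^*$ in $B_\lambda(\xi)$ whenever $0<\lambda<|\xi|<\delta$.*

*Proof.* **Step 1.** We choose $\delta$ so that, for all these balls,
$$f=F(U),\qquad f^\sharp>F(U^*),\qquad h^*\ge h\qquad\text{in }B. \tag{9}$$
Let $z\in B$, $y=z^*$ and $k=k(z)=|y-\xi|/\lambda>1$. The two inequalities in (9) read
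$$k^\tau f(y)>F(U(y)),\qquad k^\nu h(y)\ge h(z).$$
The first holds whenever $|y|<\sigma$, because $\tau>0$. This settles the global case.

In the local case take $\delta\le\sigma/2$, so that $B\subset B_\sigma^*$. If $|y|<\sigma$, then
$$|y-z|=|y-\xi|(1-k^{-2})\le4\sigma\log k,$$
and (7) gives the second inequality. If $|y|\ge\sigma$, then $k\ge|y|/(2\delta)$, and (8) gives
$$\frac{k^\tau f_i(y)}{F_i(U(y))}\ge C^{-1}\delta^{-\tau},\qquad k^\nu h_i(y)\ge C^{-1}\delta^{-\nu},$$
with $C$ independent of $\delta$. Since $h$ is bounded, (9) holds for small $\delta$. No bound on $U$ near $0$ has been used.

**Step 2.** Inversion has Jacobian $k^{2n}$ and satisfies $|z^*-y^*|=k(z)k(y)|z-y|$, as well as
$$k(y)^{-2}|z-y^*|^2=|z-y|^2+\lambda^{-2}(\lambda^2-|z-\xi|^2)(\lambda^2-|y-\xi|^2).$$
So $H(z,y)=k(y)^\nu\Gamma(z-y^*)$ is symmetric, and $0<H(z,y)<\Gamma(z-y)$ for $z,y\in B$. Inverting the part of the integral that lies outside $B$ gives
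$$(\Gamma*f)(z)=\int_B\big[\Gamma(z-y)f(y)+H(z,y)f^\sharp(y)\big]\,dy,$$
$$(\Gamma*f)^*(z)=\int_B\big[H(z,y)f(y)+\Gamma(z-y)f^\sharp(y)\big]\,dy.$$
Subtracting and using (9), we get the strict inequality
$$U(z)-U^*(z)<\int_B\big[\Gamma(z-y)-H(z,y)\big]\big[F(U)-F(U^*)\big](y)\,dy,\qquad z\in B. \tag{10}$$

**Step 3.** Fix $\xi$ and $\lambda_1<|\xi|$, and let $M$ be the maximum of $|U|$ on $\overline B_{\lambda_1}(\xi)$. For $\lambda\le\lambda_1$ put
$$W=|(U-U^*)_+|\le M,\qquad E_\lambda=\{z\in B_\lambda(\xi):W(z)>0\}.$$
We have $F(U)-F(U^*)\le F(U)-F(\min(U,U^*))$. The right side is nonnegative, and by (1) its norm is at most $sM^{s-1}W$. So (10) gives
$$W\le sM^{s-1}\,\Gamma*(1_{E_\lambda}W).$$
Since $\Gamma*1_E\le C|E|^{4/n}$ for every measurable $E$, Lemma 1 provides $\varepsilon_0>0$, independent of $\lambda\le\lambda_1$, such that $|E_\lambda|<\varepsilon_0$ implies $E_\lambda=\emptyset$.

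Let $S=\{\lambda\in(0,\lambda_1]:E_\lambda=\emptyset\}$. It contains all small $\lambda$, and it is closed by continuity. If $\lambda\in S$, then (10) gives $U<U^*$ in $B_\lambda(\xi)$. Hence $1_{E_{\lambda'}}\to0$ almost everywhere as $\lambda'\to\lambda$, and so $|E_{\lambda'}|\to0$. Thus $S$ is also open, and $S=(0,\lambda_1]$. ∎

**Corollary 6.** *For $0<r=|x|<\delta/2$,*
$$(1+r/\delta)^{-\nu}\,\overline U(r)\le U(x)\le(1-r/\delta)^{-\nu}\,\overline U(r), \tag{11}$$
$$|U(x)|\le Cr^{-\gamma}. \tag{12}$$
*In particular, $U$ is radial in the global case, and the first assertion of Theorem 2 holds in the local case.*

*Proof.* Suppose $1/|z|>1/|y|+1/\delta$. Put $k=|y|/|z|$ and $\xi=(k^2z-y)/(k^2-1)$. Then $y-\xi=k^2(z-\xi)$ and
$$|\xi|=k|z-\xi|=\frac{k|y-z|}{k^2-1}\le\Big(\frac1{|z|}-\frac1{|y|}\Big)^{-1}<\delta.$$
Letting $\lambda\uparrow|\xi|$ in Proposition 5 gives
$$|z|^\nu U(z)\le|y|^\nu U(y).$$
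By continuity this also holds when $1/|z|=1/|y|+1/\delta$. Averaging over the spheres of radii $r_\pm=r/(1\mp r/\delta)$ gives
$$r_-^\nu\,\overline U(r_-)\le r^\nu U(x)\le r_+^\nu\,\overline U(r_+).$$
Since $\overline U$ is nonincreasing on $(0,\sigma)$, (11) follows. The same monotonicity and Lemma 2 on $A_{r/2}$ give $|\overline U(r)|\le Cr^{-\gamma}$, hence (12). ∎

## 5. Two one-variable lemmas

We keep the setting of Section 4. An *end* is the limit $r\to0$ or, in the global case, also the limit $r\to\infty$.

**Lemma 7.** *Let $s>n/\nu$. At each end, $r^\gamma|\overline U|$ tends to $0$ or to $L$. In the global case, either $r^\gamma U$ is constant, or the limit is $L$ at the origin and $0$ at infinity.*

*Proof.* Put $t=\log r$ and $v(t)=r^\gamma\overline U(r)$. By (12), $v$ is bounded. Averaging the equation and using (11) gives
$$Q(\partial_t-\gamma)v=F(v)+e(t), \tag{13}$$
where $e=O(\exp t)$ in the local case and $e=0$ in the global case. The polynomial factors:
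$$Q(X-\gamma)=(X^2-\beta X-\kappa_1)(X^2-\beta X-\kappa_2)=X^4-2\beta X^3+(\beta^2-\kappa)X^2+\beta\kappa X+K.$$
The constants
$$\beta=2\gamma-\nu,\qquad\kappa_1=\gamma(\nu-\gamma),\qquad\kappa_2=(\gamma+2)(\nu+2-\gamma),\qquad\kappa=\kappa_1+\kappa_2$$
are all positive.

Since $v$ and the right side of (13) are bounded, so are $v',\dots,v''''$. To see this, subtract the Duhamel solution on each unit interval and use equivalence of norms on the finite-dimensional kernel. So the energy
$$\mathcal E=v'''\cdot v'-\tfrac12|v''|^2-2\beta\,v''\cdot v'+\tfrac{\beta^2-\kappa}2|v'|^2+\tfrac K2|v|^2-\tfrac1{s+1}|v|^{s+1}$$
is bounded. By (13),
$$\mathcal E'=-2\beta|v''|^2-\beta\kappa|v'|^2+e\cdot v'.$$
Hence $v'\in L^2$ near each end. The derivative bounds then give $v'\to0$, and in turn $v'',v'''\to0$.

Integrating (13) over $[t,t+1]$ now gives $(K-|v|^{s-1})v\to0$. By continuity $|v|\to0$ or $|v|\to L$. Accordingly $\mathcal E\to0$ or $\mathcal E\to(\frac12-\frac1{s+1})KL^2>0$. In the global case, if $v$ is not constant, then $\mathcal E(-\infty)>\mathcal E(+\infty)$, which determines both limits. ∎

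**Lemma 8.** *Suppose $r^\gamma\overline U\to0$ at an end. If that end is the origin, suppose also that $U$ is singular. Let $m(r)=c\int_{B_r}f$. Then, at that end,*
$$|m(r)|=r^{o(1)},\qquad r^\nu U(x)=m(r)+o(|m(r)|)\qquad(r=|x|).$$

*Proof.* Put $g=\sum f_i$ and
$$\mu(r)=\int_{B_r}g,\qquad N(r)=\mu(r)+r^\nu\int_{|y|>r}|y|^{-\nu}g,\qquad q=\frac\mu N\in(0,1).$$
In the local case $h$ is positive and bounded, so $r^\nu|h|\le C(N-\mu)$ for small $r$. In both cases, therefore, (3), (6) and (11) give $r^\nu|U|\asymp N$. It follows that
$$\zeta:=\frac{r\mu'}N\asymp\big(r^\gamma|\overline U|\big)^{s-1}$$
is bounded and tends to $0$ at the end. Differentiation gives
$$\frac{rN'}N=\nu(1-q),\qquad rq'=\zeta-\nu q(1-q).$$

For each $\theta\in(0,1)$, sufficiently near the end, $q'<0$ whenever $q=\theta$. So $q$ cannot oscillate across any such level, and it has a limit. The limit is $0$ or $1$, since otherwise $rq'$ would tend to a nonzero constant.

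If $q\to0$, then $N=r^{\nu+o(1)}$ and $|U|=r^{o(1)}$. At infinity this contradicts (12). At the origin it contradicts singularity, by (5).

So $q\to1$, and $|m|\asymp N=r^{o(1)}$. By (2), and because $N$ is increasing,
$$|r^\nu\overline U-m|\le C(N-\mu)+\frac C{r^2}\int_{B_r}|y|^2g\le CN(r)\Big(1-q(r)+\frac1{r^2}\int_0^rt\,\zeta(t)\,dt\Big)=o(N).$$
By (11) we may replace $\overline U$ by $U$. ∎

## 6. Completion of the proofs

**Theorem 2(c).** If $r^\gamma\overline U\to0$, Lemma 8 gives $|U|=r^{-\nu+o(1)}$. This contradicts (12), because $\gamma<\nu$. So $r^\gamma|U|\to L$, by Lemma 7 and (11). ∎

**Theorem 2(b).** Here $\gamma=\nu$, and $r^\nu\overline U\to0$ by (3) and (6). So Lemma 8 applies. Since $\nu s=n$,
$$rm'=c\omega\,\overline{F(r^\nu U)}=c\omega F(m)+o(|m|^s).$$
Therefore
$$r\frac d{dr}|m|^{1-s}\longrightarrow-(s-1)c\omega=-\frac2{(n-2)(n-4)^2}.$$
Integrating,
$$|m|^{-4/\nu}\sim\frac{2\log(1/r)}{(n-2)(n-4)^2}.$$
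Since $|U|\sim r^{-\nu}|m|$, this is the claim. ∎

**Theorem 1 for $s>n/\nu$.** Let $U\not\equiv0$. By Corollary 6, $U$ is radial. In both alternatives of Lemma 7, $r^\gamma|U|\to L$ at the origin. So $U$ is singular, which proves (i).

If $r^\gamma U$ is constant, then $U=Lr^{-\gamma}\Lambda$. Otherwise Lemma 8 applies at infinity and gives $|U|=r^{-\nu+o(1)}$. Since $\nu s>n$, $F(U)$ is integrable. Hence
$$r^\nu U\to m(\infty)=A\Lambda,\qquad A>0,\quad|\Lambda|=1,\quad\Lambda\ge0.$$
Replacing $U$ by $\lambda^\gamma U(\lambda x)$ multiplies $A$ by $\lambda^{\gamma-\nu}$, so we may assume $A=1$. We need one linear fact.

**Lemma 9.** *Let $z$ be a radial scalar solution of $\Delta^2z=V(r)z$ in $\mathbb R^n\setminus\{0\}$, where $V\ge0$ is continuous and $\int_1^\infty r^3V\,dr<\infty$. If $z=o(r^{-\nu})$ at infinity and $z=o(r^{2-n})$ at $0$, then $z\equiv0$.*

*Proof.* In the variable $t=\log r$ the equation is $Q(\partial_t)z=r^4Vz$. The roots $2,0,-\nu,2-n$ of $Q$ are real and distinct, and $r^4V$ is integrable in $t$ at $+\infty$. Under these conditions, Levinson's theorem [CL, Ch. 3, Theorem 8.1] gives a basis of solutions $z_\alpha$, one for each root $\alpha$, with
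$$\partial_t^jz_\alpha=(\alpha^j+o(1))\,r^\alpha\quad\text{as }r\to\infty,\qquad0\le j\le3.$$
So $z$ is a multiple of $z_{2-n}$. If $z\not\equiv0$, normalize so that $z=z_{2-n}$. At infinity we then have
$$r^{n-1}(\Delta z)'\to0,\qquad\Delta z\to0,\qquad r^{n-1}z'\to2-n,\qquad z\to0.$$
On the maximal interval $(r_0,\infty)$ where $z>0$, we have $\Delta^2z\ge0$. Four integrations from infinity give, in turn,
$$(\Delta z)'\le0,\qquad\Delta z\ge0,\qquad r^{n-1}z'\le2-n,\qquad z\ge r^{2-n}.$$
So $r_0=0$, and the last inequality contradicts the hypothesis at $0$. ∎

Apply Lemma 9 to $z=w\cdot U$, for each vector $w\perp\Lambda$, with $V=|U|^{s-1}$. The hypotheses hold by (12) and because $\nu(s-1)>4$. Thus $U=u\Lambda$, where $u$ is a scalar solution with $r^\nu u\to1$.

Any two such scalar solutions $u,\tilde u$ are radial and satisfy (12). Lemma 9, applied to $z=u-\tilde u$ with
$$V=s\int_0^1\big(\theta u+(1-\theta)\tilde u\big)^{s-1}d\theta,$$
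shows that they coincide. This proves the classification in (iii). That $\Phi$ exists is shown in Example 3 below. ∎

## 7. The corrections are necessary

The examples are scalar, and multiplying by $\Lambda$ gives examples for every $p$. We claim no novelty for their existence. The positive, locally bounded solutions constructed here are smooth away from $0$ by interior regularity.

**Example 1.** If $1<s<\frac{n+2}{n-2}$, then $\gamma>n-2$ and $K>0$. So $L|x|^{-\gamma}$ is a singular solution in $\mathbb R^n\setminus\{0\}$. For instance, $72|x|^{-4}$ solves $\Delta^2u=u^2$ in $\mathbb R^5\setminus\{0\}$.

**Example 2.** Let $1<s<\frac n{n-2}$ and $\psi=|x|^{2-n}$. The function $1_{B_1}\psi^s$ is radial and integrable, so (2) gives $\Gamma*(1_{B_1}\psi^s)\le C\psi$ in $B_1^*$. For small $\varepsilon$, the iteration
$$w_0=0,\qquad w_{j+1}=\varepsilon\psi+\Gamma*(1_{B_1}w_j^s)$$
increases and stays below $2\varepsilon\psi$ in $B_1^*$. Its limit $u$ is a solution with $-\Delta u>0$ and $u\asymp|x|^{2-n}$.

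**Example 3.** Let $D=\mathbb R^n$ if $s>n/\nu$, and $D=B_1$ if $s=n/\nu$. We construct a singular solution in $D\setminus\{0\}$ with $-\Delta u>0$ and $u\le M\Gamma$, for small $M>0$.

Let $\mathcal K$ be the set of rotation-invariant positive measures $\pi$ on $\mathbb R^n$ of mass $M$ such that
$$\pi(\{|y|>r\})\le\int_{D\setminus B_r}(M\Gamma)^s\qquad\text{for all }r>0.$$
It contains $M\delta_0$. It is convex, weakly closed and tight, hence weakly compact. By (2), $u=\Gamma*\pi$ satisfies $0<u\le M\Gamma$, and $u(x)$ depends continuously on $\pi$ for each $x\ne0$. Define $T\pi\in\mathcal K$ by
$$T\pi(\{|y|>r\})=\min\Big\{M,\int_{D\setminus B_r}u^s\Big\}\qquad(r>0).$$
By dominated convergence $T$ is continuous. By the Schauder–Tychonoff theorem it has a fixed point.

The fixed point has no atom at $0$. Indeed, an atom would make $u^s$ nonintegrable near $0$, and then $T\pi$ would vanish near $0$. Hence
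$$u=\Gamma*f,\qquad f=1_{D\setminus B_{r_0}}u^s,\qquad\text{for some }r_0\ge0.$$
It suffices to show that $u$ is unbounded, since this also forces $r_0=0$. Suppose that $u$ is bounded.

If $s=n/\nu$, let $A=\sup|x|^{\nu/2}u\in(0,\infty)$. Then $f\le(cM)^{s-1}A|y|^{-4-\nu/2}$. Since $\Gamma*|y|^{-4-\nu/2}=C_n|x|^{-\nu/2}$, we get $A\le C_n(cM)^{s-1}A$. This is false for small $M$.

If $s>n/\nu$, then $f\le C(1+|y|)^{-\nu s}$, so $u\in C^1$ and $|\nabla\Gamma|*f\le C(1+|x|)^{-\nu-1}$. Symmetrizing the double integral gives
$$\int f\,x\cdot\nabla u=\frac12\iint f(x)f(y)\,(x-y)\cdot\nabla\Gamma(x-y)\,dx\,dy=-\frac\nu2\int fu.$$
On the other hand, the divergence theorem gives
$$\int f\,x\cdot\nabla u=\frac1{s+1}\int_{|x|>r_0}x\cdot\nabla u^{s+1}\le-\frac n{s+1}\int fu.$$
These are incompatible, because $\frac n{s+1}>\frac\nu2$.

For $s>n/\nu$, the bound $u\le M\Gamma$ shows that $u\ne L|x|^{-\gamma}$. By Section 6, a rescaling of $u$ is $\Phi$. For $s=n/\nu$, the example shows that Theorem 2(b) is not vacuous, so no other constant can be correct.
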